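\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\proof}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Scaling limit of a discrete prion model with rough coefficients: boundary condition, uniqueness and rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract}
We derive the continuous model of prion proliferation from the discrete one without any regularity assumption on the rates or on the fragmentation kernel. The limit satisfies the monomer equation and the boundary condition proposed on formal grounds by Doumic, Goudon and Lepoutre. We prove that it is unique under a moment condition, so that the whole family converges. For a linearly growing fragmentation rate the required moment has order $3/2$, and this order cannot be lowered. We also obtain the optimal convergence rate $\sqrt\ep$.

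\medskip
\noindent{\bf AMS Class. No.} 35B27, 35B45, 45K05, 92D25

\section*{Introduction}

Prion diseases are attributed to the conversion of a normal protein (PrPc) into an infectious form (PrPsc) that assembles into fibrils. In the model of Masel, Jansen and Nowak \cite{MJN}, a fibril lengthens by capturing monomers, may break in two, and dissolves as soon as it contains fewer than $n_0$ units. If a monomer is given the size $\ep$, the model reads
\begin{equation}\label{eq:disc}
\left\{\begin{aligned}
\frac{\ud v}{\ud t}&=\lambda-\gamma v-\ep v\sum_{i\ge n_0}\tau_iu_i+2\ep^2\sum_{j\ge n_0}\sum_{i<n_0}i\,k_{i,j}\beta_ju_j,\\
\frac{\ud u_i}{\ud t}&=-(\mu_i+\beta_i)u_i-\frac v\ep(\tau_iu_i-\tau_{i-1}u_{i-1})+2\sum_{j>i}\beta_jk_{i,j}u_j,\quad i\ge n_0,
\end{aligned}\right.
\end{equation}
with $u_{n_0-1}=0$. The unknowns are the concentrations $v$ of monomers and $u_i$ of polymers of size $\ep i$. The constants $\lambda,\gamma\ge0$ describe the production and degradation of monomers. The rates of polymerization, degradation and fragmentation of polymers are $\tau_i,\mu_i,\beta_i$, and $k_{\cdot,j}$ is the law of a fragment. The continuous counterpart of \eqref{eq:disc}, due to Greer, Pujo-Menjouet and Webb \cite{GPW}, is
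\begin{align}
\frac{\ud V}{\ud t}&=\lambda-\gamma V-V\int_{x_0}^\infty\tau U\ud x+2\int_{x_0}^\infty\beta(y)U(t,y)\int_0^{x_0}z\,k(z,y)\ud z\ud y,\label{eq:V}\\
\partial_tU&=-(\mu+\beta)U-V\partial_x(\tau U)+2\int_x^\infty\beta(y)k(x,y)U(t,y)\ud y,\quad x>x_0.\label{eq:U}
\end{align}

Doumic, Goudon and Lepoutre \cite{DGL}, building on \cite{CGPV,LM}, connected the two models. They assume that $\beta,\mu,\tau$ grow at most like powers $\alpha,m,\theta$ of the size, that the rates and the kernel obey Lipschitz-type bounds, and that an initial moment of order larger than $\max(1,\alpha,1+m,1+\theta)$ is bounded. A subsequence then converges to a mass-preserving weak solution of \eqref{eq:U} in the open set $x>x_0$. Equation \eqref{eq:V} is obtained under further conditions, which for $x_0>0$ exclude atoms in $k$. A formal computation leads them to the boundary condition
\begin{equation}\label{eq:bc}
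(V\tau U)(t,x_0^+)=2\int\psi^+(y)\beta(y)U(t,\mathrm dy),
\end{equation}
where $\psi^+(y)$ is the probability that a fragment is a stable polymer of minimal size. They do not prove \eqref{eq:bc}, and they do not address uniqueness or error bounds.

Two later lines of comparison are relevant. Deschamps, Hingant and Yvinec \cite{DHY} derived boundary conditions in the Lifshitz--Slyozov limit of the Becker--D\"oring system, for rates that behave like powers near $0$, and suggested that their method could be applied to the prion equation. Uniqueness for \eqref{eq:V}--\eqref{eq:U} was proved by Lauren\c cot and Walker \cite{LW}, and extended to polymer joining by Leis and Walker \cite{LeW}. Those results concern integrable solutions, $x_0>0$, zero inflow, and locally Lipschitz rates subject to structural inequalities.

\medskip
This paper removes the regularity assumptions and completes the limit problem. The key observation is that the polymerization flux, once integrated in time, has bounded variation in size, uniformly in $\ep$ and whatever the coefficients. Weak convergence of the coefficients is therefore enough, and the flux has a trace at $x_0$. We then determine when the limit is unique and how fast it is reached.

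Section \ref{sec:basic} defines the solutions, and Section \ref{sec:main} states the results. Section \ref{sec:mom} contains the moment estimates and the passage to the limit. Sections \ref{sec:bc}, \ref{sec:uni} and \ref{sec:rate} treat the boundary condition, uniqueness and the rate. Section \ref{sec:disc} discusses the assumptions through examples.

\section{Basic properties of the equations}\label{sec:basic}

Fix $T>0$, and write $\la U,f\ra=\int f\ud U$. We use the weight
\[
w(x)=1+x^q,
\]
where $q=1$ if $x_0>0$. If $x_0=0$, then $q\ge1$ is an exponent for which $\beta\le Kw$, typically $q=\max(1,\alpha)$.

A \emph{set of coefficients} consists of the following objects.
\begin{itemize}
\item Nonnegative, locally bounded Borel functions $\tau,\mu,\beta$ on $[x_0,\infty)$, with $\tau\le K(1+x)$, and with $\beta\le Kw$ if $x_0=0$.
\item Nonnegative kernels $k^+(\mathrm dz,y)$ and $k^-(\mathrm dz,y)$, carried by $[x_0,y]$ and $[0,x_0]$. Their sum $k(\cdot,y)$ is a probability measure invariant under $z\mapsto y-z$.
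\end{itemize}
The kernel $k^+$ describes the fragments that survive, and $k^-$ those that dissolve. Both may charge $x_0$, and as in \cite{DGL} we put $\psi^\pm(y)=k^\pm(\{x_0\},y)$. The coefficients may depend on $t$ unless the contrary is stated. We set
\[
B\varphi(y)=-(\mu+\beta)(y)\varphi(y)+2\beta(y)\int\varphi(z)k^+(\mathrm dz,y),\qquad
r(y)=2\beta(y)\int z\,k^-(\mathrm dz,y).
\]
Symmetry gives $2\int z\,k(\mathrm dz,y)=y$. Hence $Bx=-x\mu-r$, and for any function $h\ge0$,
\begin{equation}\label{eq:B}
B(xh)(y)\le-yh(y)\mu(y)-2\beta(y)\int z\big(h(y)-h(z)\big)k(\mathrm dz,y).
\end{equation}

\begin{definition}\label{def}
A weak solution with data $(U_0,V_0)$ is a pair $(U,V)$, where $V\ge0$ is continuous and $U(t)$ is a weakly continuous family of nonnegative measures on $[x_0,\infty)$. We require that $\la U(t),w\ra$ be bounded, and that $x\mu$, $r$ and $\beta k^+([0,M],\cdot)$ be integrable against $U\ud t$ for every $M$. Finally, for $t\in[0,T]$ and $\varphi\in C^1_c([0,\infty))$,
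\begin{align}
\la U(t),\varphi\ra&=\la U_0,\varphi\ra+\int_0^t\la U,V\tau\varphi'+B\varphi\ra,\label{eq:weak}\\
V(t)&=V_0+\int_0^t\big(\lambda-\gamma V-V\la U,\tau\ra+\la U,r\ra\big),\label{eq:ode}\\
V(t)+\la U(t),x\ra&=V_0+\la U_0,x\ra+\lambda t-\int_0^t\big(\gamma V+\la U,x\mu\ra\big).\label{eq:mass}
\end{align}
\end{definition}

In contrast with \cite{DGL}, test functions need not vanish at $x_0$. Subtracting \eqref{eq:ode} from \eqref{eq:mass} shows that \eqref{eq:weak} also holds for $\varphi=x$.

\section{Main results}\label{sec:main}

\subsection{Notations and rescaled equations}

The parameter $\ep\le1/2$ tends to $0$ along a sequence, $n_0=n_0(\ep)\ge2$, and $\ep n_0\to x_0\ge0$. The coefficients in \eqref{eq:disc} are nonnegative and may depend on $\ep$ in any way. In \cite{DGL} they are $\ep^\theta\tau_i$, $\ep^m\mu_i$, $\ep^\alpha\beta_i$ and $k_{i,j}$, for fixed sequences. We always assume that $k_{\cdot,j}$ is a probability on $\{1,\dots,j-1\}$ with $k_{i,j}=k_{j-i,j}$. We set
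\[
U^\ep=\ep\sum_{i\ge n_0}u_i\delta_{\ep i},\qquad
k^{\ep,+}(\cdot,\ep j)=\sum_{i\ge n_0}k_{i,j}\delta_{\ep i},\qquad
k^{\ep,-}(\cdot,\ep j)=\sum_{i<n_0}k_{i,j}\delta_{\ep i},
\]
and $\tau^\ep(\ep i)=\tau_i$, and likewise for $\mu^\ep,\beta^\ep$. This defines $k^\ep$, $r^\ep$ and $B^\ep\varphi$ on the grid. Functions on the grid are extended as constants on the cells $C_i=[\ep i,\ep(i+1))$. By convention, any quotient $f/\tau^\ep$ vanishes on $[0,\ep n_0)$, and any quotient $f/\tau$ vanishes on $[0,x_0)$.

Throughout, $(U^\ep,v^\ep)$ is any nonnegative solution of the time-integrated form of \eqref{eq:disc} that satisfies the mass balance \eqref{eq:mass}. For polynomially bounded rates and data with enough moments, such a solution is provided by \cite[Theorem 1]{DGL}. With $\Delta_\ep\varphi(x)=(\varphi(x+\ep)-\varphi(x))/\ep$, we have
\begin{equation}\label{eq:dweak}
\la U^\ep(t),\varphi\ra=\la U^\ep_0,\varphi\ra+\int_0^t\la U^\ep,v^\ep\tau^\ep\Delta_\ep\varphi+B^\ep\varphi\ra
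\end{equation}
for compactly supported $\varphi$ and for $\varphi=x$. Hence \eqref{eq:dweak} holds whenever $\varphi$ is proportional to $x$ for large $x$.

\subsection{Compactness assumptions on the coefficients}

The standing assumptions are the following.
\begin{itemize}
\item[(A1)] $\tau_i\le K(1+\ep i)$, and $\beta^\ep,\mu^\ep$ are bounded on bounded sets, uniformly in $\ep$. If $x_0=0$, we also assume $\beta_i\le Kw(\ep i)$.
\item[(A2)] $v^\ep(0)\to V_0$, $U_0^\ep\to U_0$ against bounded continuous functions, and $\la U^\ep_0,w\ra\to\la U_0,w\ra<\infty$.
\end{itemize}
No growth condition is imposed on $\mu$. If $x_0>0$, none is imposed on $\beta$ either, and (A2) involves only the mass.

\begin{lemma}\label{lem:coef}
Assume (A1). Let $O$ be open in $[0,\infty)$. Let $\nu^\ep$ be nonnegative measures on $O$, or on $[0,T]\times O$, which are carried by $\{x\ge\ep n_0\}$ and converge vaguely to $\nu$. Then there is a set of coefficients such that, vaguely and along a subsequence,
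\[
f^\ep\nu^\ep\to f\nu\quad(f=\tau,\mu,\beta),\qquad
\beta^\ep k^{\ep,\pm}(\mathrm dz,x)\nu^\ep\to\beta k^\pm(\mathrm dz,x)\nu .
\]
\end{lemma}

The proof is given in the Appendix. Suppose now that $1/\tau^\ep$ is equi-integrable on compact subsets of $O$. Apply the Dunford--Pettis theorem, and then Lemma \ref{lem:coef} with $\nu^\ep=\mathrm dx/\tau^\ep$. Since $\tau^\ep\nu^\ep$ is Lebesgue measure on $[\ep n_0,\infty)$, the limit is $\nu=\mathrm dx/\tau$, with $\tau>0$. Along a subsequence we obtain
\begin{equation}\label{eq:eff}
\frac{f^\ep}{\tau^\ep}\rightharpoonup\frac f\tau\ \text{ in }L^1_{\rm loc}(O)\quad\text{for }f=1,\ \tau,\ \mu,\ \beta,\ \beta\!\int\!\varphi(z)\,k^\pm(\mathrm dz,\cdot),
\end{equation}
for all continuous $\varphi$. We call these limits the \emph{effective coefficients}. They depend neither on time nor on the data. As usual in one-dimensional homogenization, $\tau$ is a harmonic mean. Two situations are of particular interest.
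\begin{itemize}
\item[(E)] $1/\tau^\ep$ is equi-integrable on bounded sets. We put $\Omega=[x_0,\infty)$.
\item[(N)] $x_0=0$, $\tau_i\le K\ep i$, and $1/\tau^\ep$ is equi-integrable on compact subsets of $(0,\infty)$. We put $\Omega=(0,\infty)$.
\end{itemize}
Together they cover all rates with $c(\ep i)^\theta\le\tau_i\le K(\ep i)^\theta$, for all $\theta\in[0,1]$ and all $x_0\ge0$.

\subsection{Statements}

\begin{theorem}\label{th:lim}
Assume (A1) and (A2). Along a subsequence, $v^\ep\to V$ and $\la U^\ep,f\ra\to\la U,f\ra$ uniformly on $[0,T]$, for every continuous $f$ with $|f|\le Cw$. The pair $(U,V)$ is a weak solution for some set of coefficients, which can be identified as follows on any open set $O\subset[0,\infty)$.
\begin{itemize}
\item[i)] If $1/\tau^\ep$ is equi-integrable on compact subsets of $O$ and $\lambda+V_0>0$, they are the effective coefficients.
\item[ii)] If one of $\tau^\ep,\mu^\ep,\beta^\ep,\beta^\ep\int\varphi\,k^\ep$ converges to a continuous function, locally uniformly at the grid points of $O$, the corresponding coefficient is that function.
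\end{itemize}
\end{theorem}

The hypotheses of \cite[Theorems 2 and 3]{DGL} imply (A1) and, after extraction, (A2). Lemmas 1 and 2 of that paper give the convergence required in ii), so both theorems are contained in Theorem \ref{th:lim}. Part i) requires no regularity.

\begin{theorem}\label{th:bc}
Let $(U,V)$ be a weak solution and $n(t)=U(t,\{x_0\})$. For $g\in C^1_c(0,T)$, the measure $\int_0^TgV\tau U\ud t$ has a density $J_g\in BV_{\rm loc}([x_0,\infty))$. Denote by $(V\tau U)(\cdot,x_0^+)$ the distribution $g\mapsto J_g(x_0^+)$. Then
\begin{equation}\label{eq:dyn}
n'+(\mu+\beta)(t,x_0)\,n+(V\tau U)(t,x_0^+)=2\la U,\psi^+\beta\ra .
\end{equation}
For the limit of Theorem \ref{th:lim} with $\lambda+V_0>0$, this has two consequences.
\begin{itemize}
\item Under (E), $n=0$ almost everywhere and \eqref{eq:bc} holds, whether $x_0>0$ or $x_0=0$.
\item Under (N), the incoming flux is zero, and the fragments of size $0$ feed the atom $n$.
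\end{itemize}
\end{theorem}

\begin{theorem}\label{th:uni}
Take the effective coefficients on $\Omega$, in case (E) or (N), with $\tau(0)=0$ in case (N). Assume $V_0>0$ and one of the following conditions.
\begin{itemize}
\item[a)] $\beta\le K(1+x^\alpha)$ and $\la U_0,x^{q+\alpha/2}\ra<\infty$.
\item[b)] For some $c>0$ and all large $y$, $k([cy,(1-c)y],y)\ge c$. Moreover, $\la U_0,w\sqrt{\log(2+x)}\ra<\infty$.
\end{itemize}
Then all weak solutions with data $(U_0,V_0)$ have the same $V$ and the same restriction of $U$ to $\Omega$. Consequently, if (A1), (A2) and \eqref{eq:eff} hold for the whole family, the whole family converges. In case (N) this is understood against functions $f$ with $f(0)=0$.
\end{theorem}

Condition b) covers the uniform kernel, and every self-similar kernel that is not concentrated at the two ends. Its moment assumption follows from that of \cite{DGL}. For $x_0>0$ and $\alpha=1$, condition a) asks for a moment of order $3/2$. This order is optimal.

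\begin{theorem}\label{th:non}
For every $\sigma<1/2$ there is a family of systems with $x_0=V_0=1$ which satisfies (A1), (A2), (E) and \eqref{eq:eff}, with $\beta\le2x$ and $\la U_0,x^{1+\sigma}\ra<\infty$, and for which $v^\ep$ has two distinct limit points. In particular, the limit problem has two weak solutions.
\end{theorem}

To state the error estimate, set $\|\nu\|_N=\sup\{\la\nu,\varphi\ra:|\varphi|+|\varphi'|\le(1+x)^N\}$.

\begin{theorem}\label{th:rate}
Assume (A1), (A2), $V_0>0$, $\tau_i\ge1/K$, and $\beta_i+\mu_i\le K(1+\ep i)^\alpha$ with $\alpha\ge1$. Assume that \eqref{eq:eff} holds for the whole family, in the following quantitative form. There are $\ell\ge0$ and $\eta_\ep\in[\ep,1]$ with $\eta_\ep\to0$ such that, for all $x$ and all $\varphi$ with $|\varphi|,|\varphi'|\le1$,
\begin{equation}\label{eq:eta}
\Big|\int_0^x\Big(\frac1{\tau^\ep}-\frac1\tau\Big)\Big|+\Big|\int_0^x\Big(\frac{\mu^\ep}{\tau^\ep}-\frac\mu\tau\Big)\Big|+\Big|\int_0^x\Big(\frac{B^\ep\varphi}{\tau^\ep}-\frac{B\varphi}\tau\Big)\Big|\le\eta_\ep(1+x)^\ell .
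\end{equation}
There is $N=N(\alpha,\ell)$ such that, if $\la U_0^\ep,x^N\ra$ is bounded, then
\[
\sup_{[0,T]}\big(|v^\ep-V|+\|U^\ep-U\|_1\big)\le C\big(\sqrt{\eta_\ep}+|v^\ep(0)-V_0|+\|U^\ep_0-U_0\|_N\big).
\]
\end{theorem}

Consider the rates of \cite{MJN}: $\tau_i$ and $\mu_i$ are constant, $\beta_j=\bar\beta\ep(j-1)$, and $k_{i,j}=1/(j-1)$. If $\ep n_0-x_0=O(\ep)$, comparing Riemann sums with integrals gives $\eta_\ep=O(\ep)$. The same order is obtained for periodic sequences $\tau_i,\mu_i$. The resulting rate $\sqrt\ep$ cannot be improved in general (Section \ref{sec:disc}).

\section{Moment estimates}\label{sec:mom}

Constants $C$ are independent of $\ep$.

\begin{lemma}\label{lem:mom}
Assume (A1) and (A2). Then $v^\ep+\la U^\ep,w\ra\le C$ on $[0,T]$. For every $M$, uniformly in $\ep$,
\begin{equation}\label{eq:tail}
\sup_{t\le T}\int_{y>R}w\ud U^\ep(t)+\int_0^T\!\!\int_{y>R}\big(y\mu^\ep+r^\ep+\beta^\ep k^{\ep,+}([0,M],y)\big)\ud U^\ep\ud t\xrightarrow[R\to\infty]{}0 .
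\end{equation}
Moments of order $N\ge1$ that are bounded initially remain bounded on $[0,T]$.
\end{lemma}

\proof
The mass balance bounds $v^\ep$, $\la U^\ep,x\ra$ and $\int_0^T\la U^\ep,x\mu^\ep\ra$.

Let $h$ be a nondecreasing, locally Lipschitz function, equal to $1$ on $[0,1]$, with $xh'\le ph$ for some $p$. Put $h_R(x)=h(\min(x,R))$ and $\varphi_R=x(h_R-1)$. Since $\varphi_R$ vanishes on $[0,1]$ and $h_R(2x)\le2^ph_R(x)$, we have $\tau^\ep\Delta_\ep\varphi_R\le C(\varphi_R+x)$ on the grid. Use $\varphi_R$ in \eqref{eq:dweak}, together with \eqref{eq:B}, Gronwall's lemma, and Fatou's lemma as $R\to\infty$. This gives
\begin{equation}\label{eq:h}
\sup_{t\le T}\la U^\ep,xh\ra+\int_0^T\la U^\ep,xh\mu^\ep+\mathcal D^\ep\ra\le C\big(1+\la U^\ep_0,xh\ra\big),
\end{equation}
where $\mathcal D^\ep(y)=2\beta^\ep(y)\int z(h(y)-h(z))k^\ep(\mathrm dz,y)$. The choice $h=\max(1,x)^{N-1}$ proves the last assertion.

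We next choose $h$ in the manner of de la Vall\'ee-Poussin. By (A2) there are $R_1\ge1$ and $R_{n+1}\ge eR_n$ with $\int_{x>R_n}w\ud U_0^\ep\le2^{-n}$ for all $\ep$. Let $g=1$ on $[0,R_1]$, let $g(R_n)=n$, and let $g$ be affine in $\log x$ in between. For $h=\max(1,x)^{q-1}g$ we have $xh'\le qh$ and $xh/w\to\infty$, and the right side of \eqref{eq:h} is bounded.

If $x_0>0$, the number $\la U^\ep,1\ra$ is controlled by the mass. If $x_0=0$, we sum the equations for $u_i$ and get
\[
\la U^\ep(t),1\ra\le\la U^\ep_0,1\ra+2K\int_0^t\la U^\ep,w\ra,
\]
so that Gronwall's lemma applies.

The terms $w$ and $y\mu^\ep$ in \eqref{eq:tail} are controlled by \eqref{eq:h}. For the other two, we may assume $M\ge\ep n_0$. If $x_0=0$, both are at most $Cw$. If $x_0>0$, surviving fragments have size at least $x_0/2$ for small $\ep$. For $y>R$ and $R$ large, both terms are then at most
\[
C\beta^\ep(y)\int_{[0,M]}z\,k^\ep(\mathrm dz,y)\le\frac{C\,\mathcal D^\ep(y)}{h(R)-h(M)} .
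\]
This proves \eqref{eq:tail}.
\qed

The next estimate replaces the regularity of the coefficients.

\begin{lemma}\label{lem:bv}
Let $g\in C^1([0,T])$. Define $J^\ep=J_i:=\int_0^Tg\,v^\ep\tau_iu_i\ud t$ on $C_i$ for $i\ge n_0$, and $J^\ep=0$ on $[0,\ep n_0)$. Then $J^\ep$ is bounded in $L^\infty(0,M)\cap BV(0,M)$ for every $M$.
\end{lemma}

\proof
Multiplying the equation for $u_i$ by $\ep g$ and integrating in time gives
\[
J_i-J_{i-1}=-\ep\big[gu_i\big]_0^T+\ep\int_0^T\Big(\big(g'-g(\mu_i+\beta_i)\big)u_i+2g\sum_{j>i}\beta_jk_{i,j}u_j\Big)\ud t .
\]
By Lemma \ref{lem:mom}, the sum of the absolute values over $\ep i\le M$ is at most $C_M\|g\|_{C^1}$. Since $J_{n_0-1}=0$, the $L^\infty$ bound follows as well.
\qed

\noindent{\bf Proof of Theorem \ref{th:lim}.}
Let $\varphi\in C^1_c([0,\infty))$. Split the integrals in \eqref{eq:dweak} and in the equation for $v^\ep$ at $y=R$. By Lemma \ref{lem:mom}, the increments of $\la U^\ep,\varphi\ra$ and $v^\ep$ over $[s,t]$ are at most $C_R|t-s|+\omega(R)$, where $\omega(R)\to0$. Both families are therefore equicontinuous. The Arzel\`a--Ascoli theorem, a diagonal extraction and \eqref{eq:tail} give the stated convergence.

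Apply Lemma \ref{lem:coef} to $\nu^\ep=U^\ep(t,\mathrm dx)\ud t$, and call the resulting coefficients $\hat\tau,\hat\mu,\hat\beta,\hat k^\pm$. We have $v^\ep\to V$ and $\Delta_\ep\varphi\to\varphi'$ uniformly. Thus every term of \eqref{eq:dweak}, of the equation for $v^\ep$ and of the mass balance passes to the limit after a continuous cut-off in $y$. Estimate \eqref{eq:tail} removes the cut-off and gives the integrability required in Definition \ref{def}. So $(U,V)$ is a weak solution for these coefficients. Assertion ii) is immediate from their definition.

For i), extract further so that \eqref{eq:eff} holds, and fix $g\in C^1([0,T])$. By Lemma \ref{lem:bv} and Helly's theorem, a subsequence of $J^\ep$ converges almost everywhere and locally boundedly to some $J$. Let $\chi\in C_c(O)$, and let $f$ be any of the functions in \eqref{eq:eff}. Then
\[
\int_0^Tgv^\ep\la U^\ep,\chi f^\ep\ra\ud t=\sum_i\ep\chi(\ep i)\frac{f^\ep(\ep i)}{\tau_i}J_i=\int\chi\frac{f^\ep}{\tau^\ep}J^\ep\ud x+o(1).
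\]
By equi-integrability and Egorov's theorem, we may replace $J^\ep$ by $J$ in the last integral. Then \eqref{eq:eff} yields
\[
\int_0^TgV\la U,\chi\hat f\ra\ud t=\int\chi\frac f\tau J\ud x .
\]
For $f=1$, this says that $\int_0^TgVU\ud t=(J/\tau)\ud x$ on $O$. For general $f$, the right side therefore equals $\int_0^TgV\la U,\chi f\ra\ud t$. As $g$ and $\chi$ are arbitrary, $\hat f=f$ almost everywhere on $[0,T]\times O$ for the measure $VU\ud t$. Countably many $\varphi$ suffice to identify the kernels. Finally, \eqref{eq:ode} gives $V'\ge\lambda-CV$, so $V(t)>0$ for $t>0$.
\qed

\section{Boundary condition for the continuous system}\label{sec:bc}

\noindent{\bf Proof of Theorem \ref{th:bc}.}
Extend $U$ by zero to $x<x_0$, and let $\mathcal J=\int_0^TgV\tau U\ud t$. For every $\varphi\in C^1_c(\R)$, identity \eqref{eq:weak} gives
\[
-\la\mathcal J,\varphi'\ra=\int_0^T\la U,g'\varphi+gB\varphi\ra\ud t .
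\]
The right side defines a Radon measure on $\R$. Hence $\mathcal J$ has a density $J_g\in BV_{\rm loc}(\R)$, which vanishes on $(-\infty,x_0)$. Its right limit at $x_0$ is the mass that this Radon measure gives to $\{x_0\}$:
\[
J_g(x_0^+)=\int_0^T\Big(\big(g'-g(\mu+\beta)(t,x_0)\big)n+2g\la U,\psi^+\beta\ra\Big)\ud t .
\]
This is \eqref{eq:dyn}.

Under (E) we have $V\tau>0$. Since $\mathcal J$ has no atom, $n=0$ almost everywhere. Under (N) we have $\tau\le Kx$, so that $\int_0^1|J_g|x^{-1}\ud x\le K\int_0^T|g|V\la U,1\ra\ud t<\infty$. This forces $J_g(0^+)=0$.
\qed

We always choose a Borel version of the effective rate $\tau$ that is positive on $\Omega$. When $V(t)>0$ for $t>0$, the proof shows that $\int_0^TU\ud t$ is absolutely continuous on $\Omega$. The notion of solution therefore does not depend on the versions of the coefficients.

\section{Uniqueness}\label{sec:uni}

\subsection{Proof of Theorem \ref{th:uni}}

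We use the classical change of time that normalizes the transport speed (see for instance \cite{Jam}), and a Feynman--Kac formula for a tagged fragment, of the kind used by Bertoin and Watson \cite{BW}. After this change of time, the unknown $V$ affects the jump rates but not the trajectories between jumps.

In case (N), polymers of size $0$ do not act on the rest of the system. We discard them and restrict $U$ and $k^+$ to $\Omega$. If $x_0>0$, we replace $w$ by the equivalent weight $x$. By \eqref{eq:B} and $B1\le-\mu+\beta$, there is then a constant $K_0$ such that
\[
\tau w'\le K_0w,\qquad d:=-Bw/w\ge\mu-K_0 .
\]
By \eqref{eq:ode} and \eqref{eq:mass}, $V$ is bounded above and away from zero. We take $s=\int_0^tV$ as the time variable and put $W(s)=1/V$.

Let $A$ be a primitive of $1/\tau$. It maps $\Omega$ homeomorphically onto a closed half-line in case (E), and onto $\R$ in case (N). The flow $Y_s(x)=A^{-1}(A(x)+s)$ satisfies $1+Y_s(x)\le(1+x)e^{Ks}$. Let $X$ be the Markov process that starts at $x$, follows $Y$, and jumps according to the kernel $W(s)\Gamma$, where
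\[
\Gamma(y,\mathrm dz)=2\beta(y)\frac{w(z)}{w(y)}k^+(\mathrm dz,y),\qquad\Gamma(y,\Omega)\le2\beta(y).
\]
Since $X_s\le Y_s(x)$, the rates are bounded along the process.

\begin{lemma}\label{lem:rep}
For bounded Borel $f$,
\[
\la U(s),fw\ra=\int w(x)\,\E_x\big[f(X_s)e(s)\big]U_0(\mathrm dx),\qquad
e(s)=\exp\int_0^s\Big(\frac{\tau w'}w-Wd\Big)(X_\sigma)\ud\sigma .
\]
In particular, given $V$, the linear equation \eqref{eq:weak}, including the case $\varphi=x$, determines $U$ on $\Omega$.
\end{lemma}

\proof
First, \eqref{eq:weak} extends to absolutely continuous $\varphi$ with compact support and bounded $\tau\varphi'$. To see this, approximate $\varphi'$ by continuous functions in $L^1(\mathrm dx+\tau\int_0^TU\ud t)$, integrate, and multiply by a fixed cut-off.

We may thus test with functions of $A(x)$. In the variables $(s,A(x))$ the transport has unit speed, and integration along characteristics gives
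\begin{equation}\label{eq:mild}
U(s)=\mathcal S(s,0)U_0+\int_0^s\mathcal S(s,\sigma)\,W(\sigma)\int2\beta(y)k^+(\cdot,y)U(\sigma,\mathrm dy)\ud\sigma .
\end{equation}
Here $\mathcal S(s,\sigma)$ moves the mass at $y$ to $Y_{s-\sigma}(y)$ and multiplies it by $\exp\big(-\int_\sigma^sW(\sigma')(\mu+\beta)(Y_{\sigma'-\sigma}(y))\ud\sigma'\big)$.

Iterating \eqref{eq:mild} shows that $U\ge\underline U:=\int U^xU_0(\mathrm dx)$, where $U^x$ is the sum of the iterated series for the datum $\delta_x$. The measure $U^x$ has bounded support, so it satisfies \eqref{eq:weak}, also for $\varphi=x$. Hence $Z=U-\underline U\ge0$ satisfies \eqref{eq:mild} and \eqref{eq:weak}, including $\varphi=x$, with zero data.

Test with $\varphi=x\min(x,R)^{q-1}$, for which $B\varphi\le0$ and $\tau\varphi'\le Cw$, and let $R\to\infty$. We get $\la Z(s),x^q\ra\le C\int_0^s\la Z,w\ra$. If $x_0=0$, then \eqref{eq:mild} and $\beta\le Kw$ give the same bound for $\la Z(s),1\ra$. Gronwall's lemma yields $Z=0$.

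It remains to check that $\la U^x(s),fw\ra=w(x)\E_x[f(X_s)e(s)]$. Decompose the expectation according to the number of jumps, and note that $d=\mu+\beta-\Gamma(\cdot,\Omega)$. The factors $w(z)/w(y)$ at the jumps and the factors $\exp\int\tau w'/w$ between jumps telescope to $w(X_s)/w(x)$. What remains is the corresponding term of the iterated series.
\qed

Let $(U^j,V^j)$, $j=1,2$, be two solutions, each expressed in its own time $s$, on the common interval $[0,S]$. By Lemma \ref{lem:rep}, the mass balance becomes
\begin{equation}\label{eq:Vs}
V^j(s)=V_0+\la U_0,x\ra-\gamma s+\lambda\int_0^sW^j-\int w(x)\,\E^j_x[F^j]\,U_0(\mathrm dx),
\end{equation}
where $F^j$ is the following functional of the path:
\[
F^j=\frac xw(X_s)\,e^j(s)+\int_0^sW^j(\sigma)\,\frac{x\mu}w(X_\sigma)\,e^j(\sigma)\ud\sigma .
\]
Let $[0,s_0]$ be the largest interval on which $W^1=W^2$, and suppose $s_0<S$. For $s>s_0$, put $\delta(s)=\sup_{[s_0,s]}|W^1-W^2|>0$. We compare first the two functionals, then the two laws.

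Set $D(s)=\int_0^s(d+K_0)(X_\sigma)\ud\sigma$ and $\zeta(s)=D(s)-D(s_0)+s-s_0$. We have $\mu(X)\ud\sigma\le\mathrm dD$. For some $c>0$ and all $\sigma\in[s_0,s]$,
\[
e^j(\sigma)\le Ce^{-cD(\sigma)},\qquad|e^1-e^2|(\sigma)\le C\delta(s)\,\zeta(\sigma)e^{-cD(\sigma)} .
\]
The first bound also holds for $\sigma\le s_0$. It follows that
\[
0\le F^j\le C,\qquad|F^1-F^2|\le C\delta(s)\min(1,\zeta(s)).
\]

The two processes differ only through their jump intensities. By Girsanov's formula, the relative entropy of their laws on $[0,s]$ is
\[
\E^1_x\int_{s_0}^s\Gamma(X_\sigma,\Omega)\Big(W^1\log\frac{W^1}{W^2}-W^1+W^2\Big)\ud\sigma\le C\delta(s)^2\,\E^1_x\int_{s_0}^s\beta(X_\sigma)\ud\sigma .
\]
By Pinsker's inequality, the total variation distance is at most a constant times the square root of this quantity. Therefore \eqref{eq:Vs} gives $\delta(s)\le C\delta(s)\omega(s)$, with
\[
\omega(s)=s-s_0+\int w(x)\Big(\E^1_x\min(1,\zeta(s))+\Big(\E^1_x\int_{s_0}^s\beta(X_\sigma)\ud\sigma\Big)^{1/2}\Big)U_0(\mathrm dx).
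\]
Let $G(x)=\E^1_x\int_0^S\beta(X_\sigma)\ud\sigma$. If $\la U_0,w\sqrt G\ra<\infty$, dominated convergence gives $\omega(s)\to0$ as $s\downarrow s_0$. This contradicts $\delta(s)>0$.

Under a), the bound $X_s\le Y_s(x)$ gives $G\le C(1+x)^\alpha$. Under b), for large $y$ we have $\Gamma(y,[cy,(1-c)y])\ge c'\beta(y)$, and each such jump decreases $\log(1+X)$ by a fixed amount. The generator applied to $\log(1+y)$ is thus at most $C-c''\beta(y)$, for all $y$. Dynkin's formula gives $G\le C\log(2+x)$. In both cases $\la U_0,w\sqrt G\ra<\infty$.

Hence $W^1=W^2$ on $[0,S]$. The two changes of time coincide, so $V^1=V^2$ on $[0,T]$, and $U^1=U^2$ on $\Omega$ by Lemma \ref{lem:rep}. The convergence of the whole family follows from Theorem \ref{th:lim}.
\qed

\subsection{Proof of Theorem \ref{th:non}}

The construction uses very long polymers whose growth is exactly offset, when $V=1$, by the loss of small pieces. A slight drop in $V$ shortens them. Their pieces then survive instead of dissolving, which lowers $V$ further.

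\medskip
\noindent\emph{The coefficients.} Fix an integer $p\ge2$ with $\sigma<(p-1)/(2p+1)$. For $n\ge n_1$, put
\[
t_n=2^{-n},\qquad m_n=b\,t_n^{p-1},\qquad\ell_n=\frac{t_n^{p+1}}{2(p+1)},\qquad y_n=\Lambda t_n^{-2p-1},
\]
where $b=3p\,2^pe^2$ and $\Lambda$ is a large integer chosen below. Take $n_1$ so large that $T:=2t_{n_1}\le1/8$ and $\sum m_n\le1$.

Let $\lambda=\gamma=0$ and $x_0=1$. On $[y_n/3,2y_n]$ set $\tau=y_n$ and $\mu=1/t_n$. On $[y_n/2,2y_n]$ set $\beta=y_n$. Elsewhere $\tau=1$, $\mu=0$ and $\beta=0$. The kernel is $k=\frac12(\delta_1+\delta_{y-1})$. The piece of size $1$ survives if $y$ belongs to one of the sets $S_n=[y_n/3,(1-\ell_n)y_n)$, and dissolves otherwise.

These are the effective coefficients of the discrete systems with $n_0=1/\ep\in\mathbb N$ and sampled rates, in which the small piece has $n_0$ or $n_0-1$ units respectively. The datum $U_0=\sum_n(m_n/y_n)\delta_{y_n}$ has a finite moment of order $1+\sigma$, by the choice of $p$.

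\medskip
\noindent\emph{A truncated problem.} Let $U_0^N$ be the part of $U_0$ with $n\le N$, and put $P=1-V$. We take $P(0)=\pm4t_N^p$. By Theorems \ref{th:lim} and \ref{th:uni} there is a unique solution, and it is the limit of the discrete ones.

By the last assertion of Lemma \ref{lem:rep}, this solution has the following description. A polymer starting at $y_n$ is degraded at rate $1/t_n$. Its size $X^n_t$ grows at speed $Vy_n$, and drops by $1$ at rate $y_n$ while $X^n\ge y_n/2$. As long as $V\le2$, it stays in $[y_n/3,2y_n]$, and the surviving pieces stay in $[1,2]$.

Write $\pi_n(t)=\Prob(X^n_t\in S_n)$ and
\[
M=\sum_{n\le N}m_ne^{-t/t_n}\le1,\qquad Q=\sum_{n\le N}m_ne^{-t/t_n}\pi_n .
\]
The number $F$ of surviving pieces satisfies $0\le F\le\int_0^tQ$, and \eqref{eq:ode} reads
\begin{equation}\label{eq:P}
P'=-MP+Q+VF .
\end{equation}
In particular $V'\le1$, so $V\le2$ on $[0,T]$. For a unit Poisson process $\Pi$,
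\begin{equation}\label{eq:X}
\frac{X^n_t}{y_n}\ge1-\int_0^tP+t-\frac{\Pi(y_nt)}{y_n}.
\end{equation}
Equality holds on $[0,T]$ unless $\Pi(y_nT)>y_n/2$, an event of probability at most $2T\le1/4$.

\medskip
\noindent\emph{If $P(0)=4t_N^p$, then $P>t^p$ on $[0,T]$.} Suppose that $P(s)\ge s^p$ up to some time. Let $t$ precede that time, with $t\in[t_n,2t_n]$ and $n\le N$. Then $\int_0^tP\ge2\ell_n$. By Chebyshev's inequality,
\[
\Prob\big(|t-\Pi(y_nt)/y_n|\ge\ell_n\big)\le8(p+1)^2/\Lambda\le1/4
\]
for $\Lambda$ large. Hence $\pi_n(t)\ge1/2$, and $Q(t)\ge m_ne^{-2}/2\ge3p\,t^{p-1}$. This holds for all such $t\ge t_N$, so \eqref{eq:P} gives
\[
P(t)\ge e^{-1}\big(4t_N^p+3(t^p-t_N^p)_+\big)>t^p .
\]
The claim follows by continuity.

\medskip
\noindent\emph{If $P(0)=-4t_N^p$, then $P<\kappa t^p$ on $[0,T]$, for a suitable $\kappa\le1/4$.} We use the bound
\[
\Prob(\Pi(u)-u\ge a)\le C_p(u/a^2)^p\qquad(u>0,\ a\ge p).
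\]
For $u\ge1$ it follows from $\E|\Pi(u)-u|^{2p}\le C_pu^p$. For $u\le1$ it follows from $\Prob(\Pi(u)\ge a)\le u^{\lceil a\rceil}/\lceil a\rceil!$.

Suppose that $P(s)\le\kappa s^p$ for $s\le t$, and let $L=(4\kappa)^{-1/(p+1)}\ge1$. If $t\le Lt_n$, then $\int_0^tP\le\ell_n/2$. By \eqref{eq:X}, with $u=y_nt$ and $a=\ell_ny_n/2$, we get $\pi_n(t)\le C_p(t/(\Lambda t_n))^p$. If $t>Lt_n$, we use $\pi_n\le1$ and $e^{-t/t_n}\le e^{-L}$. Summing,
\[
Q(t)\le b\,t^{p-1}\Big(\frac{C_p}{\Lambda^p}\sum_n\frac t{t_n}e^{-t/t_n}+e^{-L}\sum_{t_n<t}\Big(\frac{t_n}t\Big)^{p-1}\Big)\le C_p't^{p-1}\big(\Lambda^{-p}+e^{-L}\big).
\]
Since $e^{-L}=o(\kappa)$, we can choose first $\kappa$ and then $\Lambda$, depending only on $p$, so that $Q(t)\le\kappa t^{p-1}/4$. Then \eqref{eq:P} gives $P(t)\le\int_0^t(Q+2F)\le\kappa t^p/2$. Again the claim follows by continuity.

\medskip
\noindent\emph{Conclusion.} Choose the sign of $P(0)$ according to the parity of $N$. For each $N$, choose $\ep_N<1/N$ so small that the discrete monomer concentration is within $1/N$ of $V$ on $[0,T]$. The resulting family satisfies (A2) with limit data $(U_0,1)$. By Theorem \ref{th:lim}, it has a limit point with $V\le1-t^p$ and another with $V\ge1-t^p/4$.
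\qed

\section{Rate of convergence}\label{sec:rate}

We argue by duality, with a regularization in the spirit of Kuznetsov \cite{Kuz}. Since the coefficients are rough, we regularize in time only.

\medskip
\noindent{\bf Proof of Theorem \ref{th:rate}.}
Write $\eta=\eta_\ep$. The symbol $O(c)$ denotes a quantity bounded by $Cc(1+x)^{N'}$, where $N'$ depends only on $\alpha$ and $\ell$. We take $N$ larger than the finitely many exponents that occur, and larger than $q+\alpha/2$.

By Lemma \ref{lem:mom}, $\la U^\ep,O(c)\ra\le Cc$. By truncation, \eqref{eq:dweak} extends to the test functions below, with the additional term $\partial_t\varphi$ when they depend on time. The functions $v^\ep$ and $V$ are uniformly Lipschitz and bounded away from zero. We extend $V$ by $V_0$ to $[-1,0]$.

\medskip
\noindent\emph{The dual problem.} Fix $t_*\in(0,T]$, $\xi\in\{0,1\}$, and $\varphi_*$ with $|\varphi_*|+|\varphi_*'|\le1+x$. Put $\mathcal B\varphi=B\varphi+\xi x\mu$, and define $\mathcal B^\ep$ likewise. We solve
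\begin{equation}\label{eq:dual}
\partial_t\varphi+V\tau\partial_x\varphi+\mathcal B\varphi=0\quad\text{on }[-1,t_*]\times[x_0,\infty),\qquad\varphi(t_*)=\varphi_* .
\end{equation}
In the time $s$ of Section \ref{sec:uni}, with $S=\int_0^{t_*}V$, this means
\[
\varphi(s,x)=\varphi_*(Y_{S-s}(x))+\int_s^SW(\sigma)\,\mathcal B\varphi(\sigma,Y_{\sigma-s}(x))\ud\sigma .
\]
Domains of dependence are bounded, so this Volterra equation has a unique locally bounded solution.

After the loss term is absorbed in an integrating factor, the equation preserves order. For $p\ge\alpha$ we have $B(1+x^p)\le\beta\le C(1+x^p)$, so $e^{C(S-s)}(1+x^p)$ is a supersolution. Thus a final datum and a source that are $O(c)$ produce a solution that is $O(c)$. In particular $\varphi=O(1)$.

The difference $\varphi(s-h)-\varphi(s)$ solves the equation with operator $B$, with source $(W(s-h)-W(s))\mathcal B\varphi(s-h)=O(h)$, and with final datum $\varphi(S-h)-\varphi_*=O(h)$. Hence $\varphi$ is Lipschitz in time, with constant $O(1)$. It is also Lipschitz along characteristics, and therefore in the variable $A(x)$. Since $\tau\ge1/K$, we obtain $\partial_t\varphi,\partial_x\varphi=O(1)$, and \eqref{eq:dual} holds almost everywhere.

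Extend $\varphi$ by $\varphi(t,x_0)$ for $x<x_0$. Put $\delta=\sqrt\eta$ and $\Phi(t)=\delta^{-1}\int_{t-\delta}^t\varphi$. Then
\[
\Phi-\varphi=O(\delta),\qquad\Phi,\ \partial_t\Phi,\ \partial_x\Phi=O(1),\qquad\partial_t^2\Phi,\ \partial_x\partial_t\Phi=O(1/\delta).
\]
Because $V$ is Lipschitz, averaging \eqref{eq:dual} divided by $V\tau$ gives, on all of $[0,\infty)$,
\begin{equation}\label{eq:Phi}
V\partial_x\Phi=-\frac{\partial_t\Phi+\mathcal B\Phi}\tau+O(\delta).
\end{equation}

\medskip
\noindent\emph{The consistency error.} Let
\[
I^\ep=\la U^\ep(t_*),\varphi_*\ra+\xi\int_0^{t_*}\la U^\ep,x\mu^\ep\ra-\la U_0^\ep,\varphi(0)\ra .
\]
Use $\Phi$ in \eqref{eq:dweak}, replace $v^\ep$ by $V$, and integrate \eqref{eq:Phi} over each cell. We get
\[
\Big|I^\ep-\int_0^{t_*}\sum_i\tau_iu_i\rho_i\ud t\Big|\le C\delta+C\int_0^{t_*}|v^\ep-V|,
\]
where
\[
\rho_i=\int_{C_i}\Big(\frac{(\partial_t\Phi+\mathcal B^\ep\Phi)(\ep i)}{\tau_i}-\frac{(\partial_t\Phi+\mathcal B\Phi)(y)}{\tau(y)}\Big)\ud y .
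\]
Introduce the corrector
\[
H=\partial_t\Phi\int_0^x\Big(\frac1{\tau^\ep}-\frac1\tau\Big)+\xi x\int_0^x\Big(\frac{\mu^\ep}{\tau^\ep}-\frac\mu\tau\Big)+\int_0^x\Big(\frac{B^\ep\Phi}{\tau^\ep}-\frac{B\Phi}\tau\Big).
\]
The last integral involves $\Phi$ only on $[0,x]$. So \eqref{eq:eta}, applied to $\Phi$ and to $\partial_t\Phi$, gives $H=O(\eta)$ and $\partial_tH=O(\eta/\delta)$. The factors $\partial_t\Phi$ and $x$ vary by $O(\ep/\delta)$ across a cell, and $\ep\le\eta$. Therefore
\[
\rho_i=H(\ep(i+1))-H(\ep i)+O(\ep\eta/\delta).
\]
Now use $H/v^\ep$ as a test function in \eqref{eq:dweak}:
\[
\int_0^{t_*}\la U^\ep,\tau^\ep\Delta_\ep H\ra=\Big[\Big\la U^\ep,\frac H{v^\ep}\Big\ra\Big]_0^{t_*}-\int_0^{t_*}\Big\la U^\ep,(\partial_t+B^\ep)\frac H{v^\ep}\Big\ra .
\]
The left side is $\int_0^{t_*}\sum_i\tau_iu_i\big(H(\ep(i+1))-H(\ep i)\big)\ud t$. The right side is at most $C\eta/\delta$ in absolute value. We have proved
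\begin{equation}\label{eq:I}
|I^\ep|\le C\sqrt\eta+C\int_0^{t_*}|v^\ep-V| .
\end{equation}

\medskip
\noindent\emph{Conclusion.} By Theorems \ref{th:lim} and \ref{th:uni}, we may let $\ep\to0$ in \eqref{eq:I}. This gives
\[
\la U(t_*),\varphi_*\ra+\xi\int_0^{t_*}\la U,x\mu\ra=\la U_0,\varphi(0)\ra .
\]
Subtract this identity from $I^\ep$, and note that $|\la U^\ep_0-U_0,\varphi(0)\ra|\le C\|U^\ep_0-U_0\|_N$. For $\varphi_*=x$ and $\xi=1$, the two mass balances then yield
\[
|v^\ep-V|(t_*)\le C\Big(\sqrt\eta+|v^\ep(0)-V_0|+\|U^\ep_0-U_0\|_N+\int_0^{t_*}|v^\ep-V|\Big).
\]
Gronwall's lemma gives the bound on $v^\ep-V$. Taking $\xi=0$ and the supremum over $\varphi_*$ gives the bound on $U^\ep-U$.
\qed

\section{Discussion on the assumptions}\label{sec:disc}

In the examples below $V_0>0$.

\subsection{The polymerization rate and the threshold}

Some condition such as (E) or (N) is needed for the limit data to determine the limit. Take $n_0=2$, $\beta=\mu=0$, $\tau_2=0$, and $\tau_i=\sqrt{\ep i}$ for $i\ge3$. These rates satisfy the assumptions of \cite{DGL}. The data $\delta_{2\ep}$ and $\delta_{3\ep}$ both tend to $\delta_0$. The first solution does not move. The second also solves the system with $n_0=3$, which satisfies (E). Its limit is therefore the Dirac mass at $\frac14(\int_0^tV)^2$.

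The splitting of $k$ into $k^+$ and $k^-$ cannot be read from $k$ alone. If $k_{2,j}=k_{j-2,j}=1/2$, then $k=\frac12(\delta_0+\delta_y)$. However, $\psi^+=1/2$ when $n_0=2$, and $\psi^+=0$ when $n_0=3$.

\subsection{The initial data}

The convergence of $\la U_0^\ep,w\ra$ in (A2) cannot be replaced by boundedness. Take $n_0=2$, $\tau=1$ and $\mu=0$. Let $\beta_j=(\ep j)^q$ for $j\ge4$, let $\beta_2=\beta_3=0$, and let each polymer split into pieces of $2$ and $j-2$ units. Choose $U_0^\ep=R^{-q}\delta_R$, with $R\in\ep\mathbb N$, $R\to\infty$ and $\ep R^{q-1}\to0$. Then $U_0=0$.

By \eqref{eq:h}, $\la U^\ep,x^{2q-1}\ra\le CR^{q-1}$. Since $B^\ep x^q\ge-2q\ep x^{2q-1}$, we get $\la U^\ep,x^q\ra\ge1-o(1)$. Each fragmentation creates one polymer, so $\la U^\ep(t),1\ra\ge t-o(1)$. The mass is bounded, so every limit point of $U^\ep(t)$ is nonzero for $t>0$. By Theorem \ref{th:uni}, however, the only weak solution issued from $U_0=0$ has $U=0$.

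\subsection{The order of convergence}

Take $\tau=1$, $\beta=\mu=0$, $n_0=2$, $1/\ep\in\mathbb N$ and $U_0^\ep=\delta_1$, so that $\eta_\ep=O(\ep)$. Then $U^\ep(t)$ is the law of $1+\ep\Pi(\ep^{-1}\int_0^tv^\ep)$, whereas $U(t)$ is a Dirac mass at some point $a$. Testing with a multiple of $|x-a|$ and using the central limit theorem gives $\|U^\ep(t)-U(t)\|_1\ge c\sqrt\ep$ for each fixed $t>0$. The same phenomenon limits the upwind scheme to order $1/2$ for measure solutions \cite{DLV}.

\subsection{Limits of the results}

Theorem \ref{th:non} shows that the exponent $q+\alpha/2$ is optimal when $x_0>0$ and $\alpha=1$. We have not proved optimality for other values. For regular rates with additional structure, finite mass already gives uniqueness \cite{LW,LeW}, and Theorem \ref{th:uni} does not contain that result. Uniqueness for $V_0=0$, and the rate when $\tau$ vanishes at the boundary, are not treated here.

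\appendix
\section{Appendix: compactness of the coefficients}

\noindent{\bf Proof of Lemma \ref{lem:coef}.}
For $f=\tau,\mu,\beta$, the measures $f^\ep\nu^\ep$ are locally bounded by (A1). Along a subsequence they converge vaguely, and each limit is locally dominated by a multiple of $\nu$. The Radon--Nikodym theorem gives densities $\tau,\mu,\beta$. They inherit the bounds in (A1), after modification on a $\nu$-null set.

The measures $\beta^\ep k^{\ep,\pm}(\mathrm dz,x)\nu^\ep$ are also locally bounded, and they are carried by $\{z\le x\}$. They converge along a further subsequence, and no mass escapes in the variable $z$. The sum of the two limits therefore has marginal $\beta\nu$. Disintegration gives kernels $k^\pm$ whose sum is a probability.

The supports lie in $[x_0,x]$ and $[0,x_0]$, because $\ep n_0\to x_0$. For $x\in C_j$, the measure $k^\ep(\cdot,x)$ is invariant under $z\mapsto\ep j-z$, and $|x-\ep j|\le\ep$. Testing with uniformly continuous functions shows that $k(\cdot,x)$ is invariant under $z\mapsto x-z$, for $\beta\nu$-almost every point. On the remaining set the kernels can be chosen freely.
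\qed

\end{document}
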